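# Convergence of Position-Based Dynamics: A Sharp Threshold from an Error Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Position-based dynamics (PBD) simulates a constrained mechanical system by following each inertial step with $L$ sweeps of alternating projections of stiffness $\varepsilon\in(0,1]$. It is a standard tool in real-time simulation, but whether it converges to Newtonian dynamics as the time step vanishes has remained open. We show that the answer is governed by the constant $\kappa$ of an error bound for the constraints. If $L$ exceeds a multiple of $\varepsilon\kappa^2$, then PBD is stable for smooth equality and inequality constraints, and its limits are energy-dissipating solutions of the equations of motion. For equality constraints it converges with order one. If $L$ is below a small multiple of $\varepsilon\kappa^2$, then PBD can blow up on six linear equations. Moreover, for every $L$ and $\varepsilon$ there is a polyhedral funnel in which the true motion is rest and the PBD trajectories become unbounded as the time step vanishes.

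## 1 Introduction

PBD (Jakobsen, 2001; Müller et al., 2007) is widely used to simulate cloth, rods, granular media and contact (Bender et al., 2017). At each time step it predicts a position from inertia, corrects the constraints one at a time, and reads the new velocity off the corrected position. It stops after a fixed number of sweeps, so the constraints hold only approximately. Macklin et al. (2019) advocate small time steps with a single sweep each.

Although PBD was introduced as an unconditionally stable method, its theory is limited. The convergence theorems for time-stepping schemes with impacts (Paoli & Schatzman, 2002; Paoli, 2010; Bernicot & Lefebvre-Lepot, 2010) require each step to solve the coupled projection problem, which is the computation PBD avoids. The closest result is due to Plunder & Merino-Aceituno (2023). They prove convergence with one sweep for *first-order* dynamics, in which there is no inertia. For the second-order method used in practice, we know of no earlier convergence theorem or counterexample.

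The difficulty is that a sweep is not a gradient step, so the constraint force it generates can do work. Without inertia, relaxed projections onto finitely many affine subspaces of $\mathbb R^n$ have bounded orbits (see Bauschke & Tung, 2026). With inertia, the error left by one step becomes velocity in the next. Momentum is known to destabilize linear iterations with complex or negative spectrum (Akian et al., 2022; Hong & Yavneh, 2022). A related failure was recently found for Sinkhorn's algorithm with momentum (Chin & Schiffer, 2026; arXiv:2612.15340).

Our approach comes from the work of Li et al. (2023) on the Gromov-Wasserstein problem. They replace the projection onto an intersection by one pass of alternating projections, accept the resulting infeasibility, and control it by an error bound of Luo–Tseng type (Luo & Tseng, 1992). They apply the bound at fixed points. We apply it along the trajectory, where it shows that a sweep which meets large residuals must move the point. This motion dissipates energy, and the dissipation exceeds the spurious work once $L\gtrsim\varepsilon\kappa^2$.

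We then pass to the limit, allowing curved constraints, redundant equalities and impacts. Lastly, we construct examples showing that the order $\varepsilon\kappa^2$ cannot be improved.

## 2 The Algorithm

### 2.1 Constrained Dynamics

Let $c_1,\dots,c_m:\mathbb R^n\to\mathbb R$ be continuous, and split the indices into sets $\mathcal E$ and $\mathcal I$. The admissible set is
$$C=\{x: c_i(x)=0\ (i\in\mathcal E),\ \ c_i(x)\le0\ (i\in\mathcal I)\}.$$
A constant mass matrix is absorbed by a linear change of variables. The force $f:[0,\infty)\times\mathbb R^n\to\mathbb R^n$ is continuous with $\|f\|\le F$. The initial data are $x_0\in C$ and $u_0\in\mathbb R^n$.

**Assumption 2.1.** On an open set $N\supset C$, each $c_i$ is $C^3$ with nonzero gradient, and $\{\nabla c_i\}_{i\in\mathcal E}$ has constant rank. At each $x\in C$, some vector $d$ orthogonal to these equality gradients satisfies $\langle\nabla c_i(x),d\rangle<0$ for all active $i\in\mathcal I$.

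On $N$ we define the unit normals, normalized constraints and residuals by
$$n_i=\frac{\nabla c_i}{\|\nabla c_i\|},\qquad g_i=\frac{c_i}{\|\nabla c_i\|},\qquad r_i=\begin{cases}g_i,&i\in\mathcal E,\\ \max(g_i,0),&i\in\mathcal I.\end{cases}$$
Let $P(x)$ be the orthogonal projector onto $\{n_i(x):i\in\mathcal E\}^\perp$. It is $C^2$ by the rank assumption.

**Definition 2.2 (Dissipative motion).** A locally Lipschitz curve $x:[0,\infty)\to C$ with $x(0)=x_0$ is a *dissipative motion* if the following hold.

1. Its velocity has a right-continuous representative $u$ of locally bounded variation. We set $u(0^-)=u_0$.
2. As measures on $[0,\infty)$,
$$du=f(t,x)\,dt-\sum_i n_i(x)\,d\mu_i,$$
where the $\mu_i$ are Radon measures. For $i\in\mathcal I$, $\mu_i$ is nonnegative and supported in $\{t:c_i(x(t))=0\}$.
3. The function $\frac12\|u(t)\|^2-\int_0^t\langle f,u\rangle\,ds$ is nonincreasing and at most $\frac12\|u_0\|^2$.

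This is the usual formulation of frictionless dynamics by measures, with an energy inequality. With inequality constraints, solutions need not be unique even when an impact law is prescribed (Schatzman, 1978; Ballard, 2000).

### 2.2 Position-Based Dynamics (PBD)

Fix a time step $h>0$, a stiffness $\varepsilon\in(0,1]$ and a number of sweeps $L\ge1$. Put $t_k=kh$, $f^k=f(t_k,x^k)$ and $(x^0,u^0)=(x_0,u_0)$.

> **PBD**
> 1. Set $y\leftarrow x^k+hu^k+h^2f^k$.
> 2. For $l=1,\dots,L$ and $i=1,\dots,m$, set $s^k_{l,i}=r_i(y)$ and $y\leftarrow y-\varepsilon s^k_{l,i}\,n_i(y)$.
> 3. Set $x^{k+1}=y$ and $u^{k+1}=(x^{k+1}-x^k)/h$.

For a violated constraint, step 2 is the standard correction $-\varepsilon c_i\nabla c_i/\|\nabla c_i\|^2$. We write $S_k=\sum_{l,i}(s^k_{l,i})^2$ for the total squared residual met during step $k$.

## 3 Theoretical Results

The analysis rests on the following classical property.

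**Proposition 3.1 (Error Bound Condition).** Suppose that the $c_i$ are affine, or that $C$ is compact and Assumption 2.1 holds. Then, after shrinking $N$ if necessary, there is $\kappa\ge1$ such that
$$\operatorname{dist}(x,C)\le\kappa\|r(x)\|\qquad(x\in N).\tag{1}$$

In this section we assume Assumption 2.1 and (1), whether or not $C$ is compact. Let $\omega$ bound the spectral norm of the matrix $(|\langle n_i(x),n_j(x)\rangle|)_{i,j}$ on $N$. One may always take $\omega=m$. One may also take the largest number of constraints that share a particle with a given constraint, itself included. Our condition on the parameters is
$$L\ \ge\ 25\,\varepsilon\kappa^2\,\omega^2(1+\varepsilon\omega)^4.\tag{2}$$

### 3.1 Approximation Bound for the Iterates of PBD

We begin with a lemma on affine constraints, which need not be consistent.

**Lemma 3.2.** Let $g(y)=Ay+g(0)$, where $A$ has unit rows. Let $y_l$ be the point after $l$ sweeps from $y_0$, and let $s_l\in\mathbb R^m$ collect the residuals met in sweep $l$. Put $\sigma_l=\|s_l\|^2$, $b_l=\varepsilon\|A^Ts_l\|^2$ and $\alpha=\varepsilon^2\omega^2$. Then

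(a) $L\sigma_L+L(L-1)b_L\le(1+\alpha)\sum_{l=1}^L\sigma_l$;

(b) $\|r(y_L)\|^2\le(1-\varepsilon+\alpha)\sigma_L-b_L$;

(c) $\langle s_L,g(y_{L-1})\rangle\ge\sigma_L/2$ and $\|r(y_{L-1})\|\le(1+\varepsilon\omega)\sqrt{\sigma_L}$.

The terms in $\alpha$ account for the spurious work, and the terms in $b_L$ for the dissipation. Part (c) and the error bound give $b_L\gtrsim\varepsilon\sigma_L/\kappa^2$. Dissipation therefore wins when $L\varepsilon/\kappa^2\gtrsim\varepsilon^2$, which is the origin of (2).

To state the consequence, set $\theta=2/(2-\varepsilon)$ and define the potential
$$e_k=\frac12\|u^k\|^2+\frac{L\varepsilon\theta}{2h^2}\|r(x^k)\|^2 .$$

**Proposition 3.3 (Sufficient Decrease and Approximation Bound).** Assume (2). For every $T>0$ there are $h_0,c,K>0$ such that, for $h\le h_0$ and $t_k\le T$, PBD is well defined and
$$e_{k+1}\le e_k+h\langle f^k,u^k\rangle-c\,h^{-2}S_k+Kh^2.\tag{3}$$
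Moreover,
$$\|u^k\|\le K,\qquad \operatorname{dist}(x^k,C)\le Kh,\qquad \sum_{t_k\le T}\big(S_k+\|r(x^k)\|^2\big)\le Kh^2.\tag{4}$$

### 3.2 Convergence Analysis of PBD

Let $x_h$ be the piecewise linear interpolant of the points $(t_k,x^k)$.

**Theorem 3.4 (Convergence of PBD).** Assume (2).

(a) Every sequence $h\to0$ has a subsequence along which $x_h$ converges locally uniformly to a dissipative motion $x$, and $\dot x_h\to\dot x$ in $L^2_{\rm loc}$.

(b) Suppose that $\mathcal I=\emptyset$ and $f$ is locally Lipschitz. Then the dissipative motion is unique, and $\max_{t_k\le T}\|x^k-x(t_k)\|=O(h)$ for every $T$. If $P(x_0)u_0=u_0$, then also $\max_{t_k\le T}\operatorname{dist}(x^k,C)=O(h^2)$.

(c) Suppose that $\mathcal E=\emptyset$ and $\varepsilon=1$. If a limit in (a) has a velocity jump at a time $t$ when exactly one constraint is active, then the impact is perfectly inelastic. That is, $u(t)$ is the orthogonal projection of $u(t^-)$ onto the tangent hyperplane of that constraint.

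**Remark 3.5.** For bounded $\omega$, full stiffness requires only $O(\kappa^2)$ sweeps, independently of $h$. A single sweep suffices when $\varepsilon\le1/(400\kappa^2\omega^2)$. The stiffness need not change with $h$ for the constraints to become exact in the limit.

## 4 Counterexamples

In this section the constraints are linear, the force is constant, and $x_0=u_0=0$. We say that PBD *blows up* if there is $\varrho>1$ such that, for every $T>0$,
$$\max_{t_k\le T}\|x^k\|\ge h^2\varrho^{T/h}\quad\text{for all small }h.$$
The examples rely on a scalar fact, a case of the Schur–Cohn test.

**Lemma 4.1.** Let $\lambda,b\in\mathbb C$ satisfy $b\ne0$, $0<|\lambda|<1$ and
$$2|\lambda|\,|1-\lambda|>1-|\lambda|^2.\tag{5}$$
Then the sequence $\chi_{k+1}=\lambda(2\chi_k-\chi_{k-1})+b$, with $\chi_{-1}=\chi_0=0$, grows exponentially.

### 4.1 Toy 2D Problem

Take $L=\varepsilon=1$. Constrain a particle in the plane to the five lines spanned by $d_j=(\cos\frac{j\pi}5,\sin\frac{j\pi}5)$, for $j=0,\dots,4$, and let $f=d_0$. A sweep maps $d_0$ to $\cos^4(\pi/5)\,d_4$. It maps $d_4$ to $\lambda d_4$, where
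$$\lambda=-\cos^5(\pi/5)=-\frac{11+5\sqrt5}{64}<-\frac13 .$$
Hence $x^k=h^2\chi_kd_4$, with $\chi_k$ as in Lemma 4.1 and $b=\cos^4(\pi/5)$. For $\lambda\in(-1,0)$, condition (5) says exactly that $\lambda<-1/3$. So PBD blows up, with an error that grows by about 3% per step for every $h$.

### 4.2 Sharpness of the Threshold

**Theorem 4.2.** There is an absolute constant $c_0>0$ with the following property. Whenever $L\le c_0\varepsilon\kappa^2$, there are six linear equations in $\mathbb R^4$, with $\omega\le6$ and error bound constant $\kappa$, and a constant force for which PBD blows up. The only dissipative motion is $x\equiv0$.

Thus, over systems with $\omega\le6$, the worst-case threshold for $L/\varepsilon$ has order exactly $\kappa^2$.

### 4.3 Contact Constraints

The failure also occurs without any equality constraint.

**Theorem 4.3.** For every $L\ge1$ and $\varepsilon\in(0,1]$, there are twelve half-spaces in $\mathbb R^5$, whose intersection is a cone with nonempty interior, and a constant force for which PBD blows up. The only dissipative motion is $x\equiv0$.

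## 5 Closing Remark

No choice of sweep count and stiffness makes PBD convergent for all systems. For each system satisfying our assumptions, however, a fixed choice does, and the error bound constant determines its worst-case order. We have not optimized the numerical constant in (2) or its dependence on $\omega$. With inequality constraints our convergence is subsequential, and we do not identify the impact law when several constraints are active together. That question and the treatment of friction remain open.

## A Properties of the Constraints and of a Sweep

**Proof of Proposition 3.1 — Error bound condition.**
For affine constraints, (1) is Hoffman's bound (Hoffman, 1952).

Otherwise fix $z\in C$, and choose equalities whose gradients at $z$ form a basis of the span of the equality gradients. By the constant rank theorem, the other equalities are locally functions of the chosen ones. Discarding them therefore leaves $C$ unchanged near $z$.

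The reduced system satisfies the Mangasarian–Fromovitz condition. By Robinson (1976), the distance to the solution set of such a system is locally at most a constant times the constraint violation. A finite cover of $C$ gives (1). ∎

**Proof of Lemma 3.2 — Residuals along the sweeps.**
Let $\Pi$ be the projection onto the cone $\mathcal K=\{s:s_i\ge0\text{ for }i\in\mathcal I\}$, so that $r=\Pi\circ g$. For $s\in\mathcal K$ and any $\tau,\tau',z$, one checks coordinatewise that
$$\langle\Pi\tau,\tau\rangle=\|\Pi\tau\|^2,\qquad\langle s,\tau\rangle\le\langle s,\Pi\tau\rangle,\qquad\|\Pi(\tau+z)\|\le\|\Pi\tau+z\|,$$
and that $\|\Pi\tau-\Pi\tau'\|^2\le\langle\Pi\tau-\Pi\tau',\tau-\tau'\rangle$.

Write $G=AA^T=\mathrm{Id}+B+B^T$ with $B$ strictly lower triangular. Entrywise domination gives $\|B\|\le\omega$ and $\|\mathrm{Id}+B^T\|\le\omega$. Also $2\langle z,Bz\rangle=\langle z,Gz\rangle-\|z\|^2$.

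Sweep $l$ satisfies
$$s_l=\Pi\tau_l,\qquad \tau_l=g(y_{l-1})-\varepsilon Bs_l,\qquad y_l=y_{l-1}-\varepsilon A^Ts_l.$$
Consequently, with $\delta=s_{l+1}-s_l$,
$$g(y_l)=\tau_l-\varepsilon(\mathrm{Id}+B^T)s_l,\qquad\tau_{l+1}-\tau_l=-\varepsilon Gs_{l+1}+\varepsilon(\mathrm{Id}+B^T)\delta.\tag{6}$$

(a) Pairing the second identity with $s_{l+1}$ gives
$$\sigma_{l+1}-\langle s_{l+1},s_l\rangle\le-b_{l+1}+\varepsilon\omega\sqrt{\sigma_{l+1}}\,\|\delta\|.$$
The left side equals $\frac12(\sigma_{l+1}-\sigma_l+\|\delta\|^2)$. Hence
$$\sigma_{l+1}-\sigma_l\le-2b_{l+1}+2\varepsilon\omega\sqrt{\sigma_{l+1}}\,\|\delta\|-\|\delta\|^2 .$$
Pairing the same identity with $\delta$ gives
$$\|\delta\|^2\le-\varepsilon\langle\delta,Gs_{l+1}\rangle+\tfrac\varepsilon2\langle\delta,G\delta\rangle+\tfrac\varepsilon2\|\delta\|^2=-\tfrac12(b_{l+1}-b_l)+\tfrac\varepsilon2\|\delta\|^2.$$
Hence $b_{l+1}-b_l\le-\|\delta\|^2$.

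Now let $Z_l=l\sigma_l+l(l-1)b_l$. These weights follow the known potential for gradient descent (Taylor & Bach, 2019). We obtain
$$\begin{aligned}Z_{l+1}-Z_l&=\sigma_{l+1}+l(\sigma_{l+1}-\sigma_l)+2lb_{l+1}+l(l-1)(b_{l+1}-b_l)\\&\le\sigma_{l+1}+2l\varepsilon\omega\sqrt{\sigma_{l+1}}\,\|\delta\|-l^2\|\delta\|^2\\&\le(1+\alpha)\sigma_{l+1}.\end{aligned}$$
Since $Z_1=\sigma_1$, summing proves (a).

(b) By the first identity in (6),
$$\|r(y_L)\|^2\le\|s_L-\varepsilon(\mathrm{Id}+B^T)s_L\|^2\le\sigma_L-\varepsilon\sigma_L-b_L+\alpha\sigma_L.$$

(c) We have $g(y_{L-1})=\tau_L+\varepsilon Bs_L$. Therefore
$$\langle s_L,g(y_{L-1})\rangle=(1-\tfrac\varepsilon2)\sigma_L+\tfrac12b_L\ge\tfrac12\sigma_L,$$
and $\|r(y_{L-1})\|\le\|s_L+\varepsilon Bs_L\|\le(1+\varepsilon\omega)\sqrt{\sigma_L}$. ∎

## B Convergence Analysis of PBD

Fix $T$, and set $V=\sqrt{\|u_0\|^2+1}+(F+1)(T+1)$. Choose a compact neighborhood $N'\subset N$ of the set of points of $C$ within distance $V(T+1)+1$ of $x_0$. On $N'$ we have
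$$\nabla g_i=n_i+O(|g_i|).$$
Constants in $O(\cdot)$ may depend on the data, $T$, $L$ and $\varepsilon$, but not on $h$ or $k$. We write $v^k=hu^k$, $r^k=r(x^k)$ and $P^k=P(x^k)$.

**Proof of Proposition 3.3 — Sufficient decrease and approximation bound.**
Suppose inductively that $x^k\in N$ and that $e_j\le V^2/2$ for $j\le k$. Then $\|x^k-x_0\|\le Vt_k$ and $\|r^k\|=O(h)$. By (1), $\operatorname{dist}(x^k,C)=O(h)$.

Each of the $mL$ corrections has size $O(h)$, because $r$ is Lipschitz on $N'$. So for small $h$ the whole step stays in $N'$, within $O(h)$ of $x:=x^k$.

*Step 1: Freezing the constraints.* Let $A$ have rows $n_i(x)$, and put $\hat g(y)=g(x)+A(y-x)$ and $\hat r=\Pi\circ\hat g$. We claim that
$$r(y)=\hat r(y)+O(h^2)\quad\text{whenever }\|y-x\|=O(h).\tag{7}$$
If $i\in\mathcal I$ and $g_i(x)$ is below a sufficiently large negative multiple of $h$, then $r_i(y)=\hat r_i(y)=0$. Otherwise $g_i(x)=O(h)$, so $\nabla g_i(x)=n_i(x)+O(h)$, and Taylor's formula gives (7).

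Run $L$ sweeps for $\hat g$ from the same predicted point. Call the resulting points $\hat y_l$, the residuals $\hat s_l$, and their total squared size $\hat S$. The true normals differ from the frozen ones by $O(h)$, and all residuals are $O(h)$. By (7) and induction over the corrections, corresponding points and residuals of the two runs differ by $O(h^2)$. Thus
$$r^{k+1}=\hat r(\hat y_L)+O(h^2),\qquad\sqrt{\hat S}=\sqrt{S_k}+O(h^2).$$

*Step 2: Applying the error bound.* Put $\sigma=\|\hat s_L\|^2$ and $b=\varepsilon\|A^T\hat s_L\|^2$. Let $z\in C$ be a nearest point to $\hat y_{L-1}$. By (1), (7) and Lemma 3.2(c),
$$\|\hat y_{L-1}-z\|\le\kappa(1+\varepsilon\omega)\sqrt\sigma+O(h^2).$$
By (7), $\hat r(z)=O(h^2)$. Using Lemma 3.2(c) again,
$$\begin{aligned}\frac\sigma2&\le\langle A^T\hat s_L,\hat y_{L-1}-z\rangle+\langle\hat s_L,\hat g(z)\rangle\\&\le\kappa(1+\varepsilon\omega)\|A^T\hat s_L\|\sqrt\sigma+O(h^2)\sqrt\sigma.\end{aligned}$$
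Dividing by $\sqrt\sigma$, squaring and using Young's inequality, we get
$$b\ge\beta\sigma-O(h^4),\qquad\beta:=\frac{\varepsilon}{5\kappa^2(1+\varepsilon\omega)^2}.$$

Note that $1\le\theta^2\le4$ and $\theta^2(1-\varepsilon)\le1$. Lemma 3.2(a) and (b) now give
$$\big(1+(L-1)\beta\big)L\sigma\le(1+\alpha)\hat S+O(h^4),$$
$$\theta^2\|\hat r(\hat y_L)\|^2\le(1+4\alpha-\beta)\sigma+O(h^4).$$
Condition (2) says that $L\beta\ge5\alpha(1+\varepsilon\omega)^2$, and this exceeds $5\alpha+4\alpha^2$. Therefore
$$q:=\frac{(1+\alpha)\max(1+4\alpha-\beta,0)}{1+(L-1)\beta}<1.$$
Together with Step 1, this yields
$$\sqrt L\,\theta\,\|r^{k+1}\|\le\sqrt{qS_k}+O(h^2).\tag{8}$$

*Step 3: Kinetic energy.* Consider a true correction $y'=y-\varepsilon s\,n_i(y)$ with $s\ne0$. Then $g_i(y)=s=O(h)$, so Taylor's formula at $y$ gives
$$\langle n_i(y),y-x\rangle=s-g_i(x)+O(h^2).$$
Since $s\,g_i(x)\le s\,r_i^k$ and $2-\varepsilon=2/\theta$,
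$$\begin{aligned}\|y'-x\|^2-\|y-x\|^2&\le-\tfrac{2\varepsilon}\theta s^2+2\varepsilon s\,r_i^k+O(h^2)|s|\\&\le-\tfrac\varepsilon\theta s^2+\varepsilon\theta(r_i^k)^2+O(h^2)|s|.\end{aligned}$$
The last bound also holds when $s=0$.

Sum over all corrections, and add $\varepsilon/\theta$ times the square of (8). Then absorb the terms $O(h^2)\sqrt{S_k}$ by Young's inequality. With $c=\varepsilon(1-q)/(4\theta)$, the result is
$$\|v^{k+1}\|^2+L\varepsilon\theta\|r^{k+1}\|^2+2cS_k\le\|v^k+h^2f^k\|^2+L\varepsilon\theta\|r^k\|^2+O(h^4).\tag{9}$$
Dividing by $2h^2$ proves (3).

*Step 4: Closing the induction.* For small $h$, (3) implies
$$\sqrt{2e_{k+1}+1}\le\sqrt{2e_k+1}+h(F+1).$$
Hence $e_{k+1}\le V^2/2$ for $t_k\le T$, and the induction continues. Summing (3) gives $\sum S_k=O(h^2)$. Then (8) gives $\sum\|r^k\|^2=O(h^2)$. ∎

**Proof of Theorem 3.4 — Convergence of PBD.**
Let $m_i^k=(\varepsilon/h)\sum_ls^k_{l,i}$ be the impulse of constraint $i$ in step $k$. The normals vary by $O(h)$ during a step, so
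$$u^{k+1}-u^k=hf^k-\sum_im_i^kn_i(x^k)+O(\sqrt{S_k}).\tag{10}$$
By (4) and the Cauchy–Schwarz inequality, $\sum_k\sqrt{S_k}=O(\sqrt h)$. For $i\in\mathcal I$ we have $m_i^k\ge0$, and $m_i^k>0$ implies $g_i(x^k)\ge-O(h)$.

For $i\in\mathcal E$ and $k\ge1$, Taylor's formula gives $\langle n_i(x^k),v^k\rangle=r_i^k-r_i^{k-1}+O(h^2)$. By the constant rank assumption,
$$\|(\mathrm{Id}-P^k)v^k\|=O(\|r^k\|+\|r^{k-1}\|+h^2).\tag{11}$$

*(a)* We follow the usual compactness argument for impact problems (Schatzman, 1978; Paoli, 2010), using (4) to control the infeasibility.

First we bound the contact impulses. At each $z\in C\cap N'$, scale the vector $d_z$ of Assumption 2.1 so that $\langle n_i(z),d_z\rangle\le-2$ for the active inequalities. Near $z$, these inequalities satisfy $\langle n_i(x),P(x)d_z\rangle\le-1$, while the others stay uniformly negative.

A finite partition of unity therefore gives $\eta>0$ and a $C^1$ field $D$, defined near $C\cap N'$, such that $PD=D$ and
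$$\langle n_i(x),D(x)\rangle\le-1\quad\text{whenever }i\in\mathcal I\text{ and }g_i(x)\ge-\eta.$$
Pair (10) with $D(x^k)$ and sum over $k$. The left side is $O(1)$ by summation by parts, and the equality impulses drop out. Hence
$$\sum_k\sum_{i\in\mathcal I}m_i^k=O(1).$$

Next let $w^k=P^ku^k$. By (10) and the impulse bound, $\sum_k\|w^{k+1}-w^k\|=O(1)$. By (4) and (11), $h\sum_k\|u^k-w^k\|^2=O(h)$.

We apply the Arzelà–Ascoli and Helly theorems, weak-* compactness, and a diagonal argument in $T$. Along a subsequence:

- $x_h$ converges locally uniformly to a curve $x$ in $C$;
- $\dot x_h$ converges in $L^2_{\rm loc}$ to a right-continuous function $u$ of locally bounded variation, with $\dot x=u$ almost everywhere;
- for $i\in\mathcal I$, the measures $\sum_km_i^k\delta_{t_k}$ converge weakly-* to a measure $\mu_i\ge0$ supported in $\{c_i(x(t))=0\}$.

Take $\psi\in C_c^1([0,\infty);\mathbb R^n)$. Put $\phi^k=P^k\psi(t_k)$ and $\phi(t)=P(x(t))\psi(t)$. Pair (10) with $\phi^k$ and sum. The left side equals
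$$-\langle\phi^0,u_0\rangle-\sum_k\langle\phi^{k+1}-\phi^k,u^{k+1}\rangle.$$
Since $P$ is $C^2$ and the velocities converge strongly, this tends to
$$-\langle\phi(0),u_0\rangle-\int\langle\dot\phi,u\rangle\,dt=\int_{[0,\infty)}\langle\phi,du\rangle.$$
Passing to the limit on the right side as well, we find that the measure
$$\nu=du-f\,dt+\sum_{i\in\mathcal I}n_i(x)\,d\mu_i$$
satisfies $P(x)\nu=0$. The matrix of equality normals has constant rank, so its pseudoinverse is continuous. Applying it to $\nu$ gives Radon measures $\mu_i$, $i\in\mathcal E$, with $\nu=-\sum_{i\in\mathcal E}n_i(x)\mu_i$. This is the equation of motion.

Finally, by (3), the sequence $e_k-h\sum_{j<k}\langle f^j,u^j\rangle-Kkh^2$ is nonincreasing, and it starts at $\frac12\|u_0\|^2$. By (4), its step interpolant converges in $L^1(0,T)$ to $\frac12\|u\|^2-\int_0^t\langle f,u\rangle\,ds$. The energy condition follows from this and the right-continuity of $u$.

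*(b)* Any dissipative motion satisfies $u=P(x)u$ and $P(x)\,du=P(x)f\,dt$. By the product rule, it solves
$$\dot x=u,\qquad\dot u=DP(x)[u]\,u+P(x)f(t,x),\qquad u(0)=P(x_0)u_0.\tag{12}$$
The right side is locally Lipschitz, so the motion is unique.

For the rate, define the normal energy by
$$M_k^2=\|(\mathrm{Id}-P^k)v^k\|^2+L\varepsilon\theta\|r^k\|^2.$$
By (10), $P^kv^{k+1}=P^k(v^k+h^2f^k)+O(h\sqrt{S_k})$. Thus the squared norms of these two tangential vectors differ by $O(h^2\sqrt{S_k})$. Subtract them from the two sides of (9), and absorb the difference by Young's inequality. Since $(P^{k+1}-P^k)v^{k+1}=O(h^2)$, the triangle inequality gives
$$\sqrt{M_{k+1}^2+cS_k}\le M_k+O(h^2).\tag{13}$$
Applying (13) twice, we get
$$\sqrt{M_{k+2}^2+c(S_k+S_{k+1})}\le M_k+O(h^2).$$
On the other hand, (8) and (11) give $M_{k+2}=O(\sqrt{S_k+S_{k+1}}+h^2)$. Hence $(1+c')M_{k+2}\le M_k+O(h^2)$ for some $c'>0$. With (13), it follows that for some $q'<1$,
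$$M_k+\sqrt{S_k}=O\big(M_0(q')^k+h^2\big).$$
Here $M_0=O(h)$, so $\sum_k(M_k+\sqrt{S_k})=O(h)$. If $u_0$ is tangent, then $M_0=0$, and (1) gives $\operatorname{dist}(x^k,C)=O(h^2)$.

Now $u^k=w^k+O(M_k/h)$, and (10) gives $w^{k+1}-w^k=O(h)$. Expanding $P^{k+1}-P^k$, we obtain
$$\begin{aligned}x^{k+1}-x^k&=hw^k+O(h^2+M_{k+1}),\\ w^{k+1}-w^k&=h\,DP(x^k)[w^k]\,w^k+hP^kf^k+O(h^2+M_{k+1}+\sqrt{S_k}).\end{aligned}$$
This is Euler's method for (12), with local errors whose sum is $O(h)$. The discrete Gronwall lemma gives the claimed rate.

*(c)* Let $i$ be the only active constraint at the jump time $t$. On a fixed interval around $t$, and for small $h$, no other constraint makes a correction. Let $\pi_k=\langle n_i(x^k),u^k\rangle$ be the normal velocity.

Since $\varepsilon=1$, a correction reduces a residual of size $O(h)$ to $O(h^2)$. Thus $g_i(x^k)\le O(h^2)$ on this interval. If step $k$ makes a correction, then $|g_i(x^{k+1})|=O(h^2)$, and so
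$$\pi_{k+1}=\frac{g_i(x^{k+1})-g_i(x^k)}{h}+O(h)\ge-O(h).$$
If step $k$ makes no correction, then $\pi_{k+1}=\pi_k+O(h)$.

The jump means that $\mu_i(\{t\})>0$, so corrections occur at times tending to $t$. In the limit, $\langle n_i(x(s)),u(s)\rangle\ge-O(s-t)$ for almost every $s>t$ close to $t$. Hence $\langle n_i(x(t)),u(t)\rangle\ge0$, and feasibility gives the reverse inequality. So $u(t)$ is tangent. The jump is parallel to $n_i(x(t))$, which proves (c). ∎

## C Proofs for the Counterexamples

**Proof of Lemma 4.1 — The unstable recursion.**
Let $z_1,z_2$ be the roots of $z^2-2\lambda z+\lambda$. Then
$$2\lambda(1-\bar\lambda)=z_1(1-|z_2|^2)+z_2(1-|z_1|^2).$$
If both roots had modulus at most one, the right side would have modulus at most
$$(|z_1|+|z_2|)(1-|z_1z_2|)\le1-|\lambda|^2,$$
contrary to (5). Since $|z_1z_2|=|\lambda|\in(0,1)$, we may assume $|z_1|>1>|z_2|>0$.

The solution has the form $\chi_k=b/(1-\lambda)+p_1z_1^k+p_2z_2^k$. If $p_1=0$, then $\chi_{-1}=\chi_0$ forces $p_2=0$, and $\chi_0=0$ then forces $b=0$. Hence $p_1\ne0$. ∎

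**Proof of Theorem 4.2 — Sharpness of the threshold.**
Identify $\mathbb R^4$ with $\mathbb C^2$. Put $\gamma=1/(3\kappa^2)$, so that $\gamma\le c_0\varepsilon/(3L)$. Let $\zeta=e^{2\pi\mathrm i/3}$ and $Q=\operatorname{diag}(1,\zeta)$, and define
$$a_j=Q^j(\sqrt{1-\gamma},\sqrt\gamma)^T,\qquad j=0,1,2.$$
For $j=0,1,2$ in turn, impose $\operatorname{Re}(a_j^*x)=0$ and $\operatorname{Im}(a_j^*x)=0$. Then
$$\|r(x)\|^2=3(1-\gamma)|x_1|^2+3\gamma|x_2|^2.$$
So $C=\{0\}$, the best constant in (1) is $\kappa$, and $\omega\le6$.

The two corrections for index $j$ have orthogonal normals $a_j$ and $\mathrm ia_j$. Together they apply the map $\mathrm{Id}-\varepsilon a_ja_j^*$. Since $Q^3=\mathrm{Id}$, one sweep equals $W^3$, where
$$W=\zeta Q^{-1}(\mathrm{Id}-\varepsilon a_0a_0^*).$$
This matrix has trace $1+\zeta(1-\varepsilon)+\varepsilon\gamma(\zeta-1)$ and determinant $\zeta(1-\varepsilon)$. Hence $1-d$ is an eigenvalue of $W$ exactly when
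$$d\Big(\xi-\frac d{1-\zeta}\Big)=\varepsilon\gamma(1-d),\qquad\xi:=1-\frac\varepsilon2+\frac{\mathrm i\varepsilon}{2\sqrt3}.$$

We have $1/3\le|\xi|^2\le1$. So for small $c_0$ there is a root $d=(\varepsilon\gamma/\xi)(1+O(\varepsilon\gamma))$, where the implied constant is absolute. Thus $W^{3L}$ has an eigenvalue $\lambda=e^{-(\rho+\mathrm i\varphi)}$ with
$$\rho+\mathrm i\varphi=\frac{3L\varepsilon\gamma}{\xi}\big(1+O(\varepsilon\gamma)\big).$$
Now $\operatorname{Re}(1/\xi)\in[\frac12,3]$ and $|\operatorname{Im}(1/\xi)|\in[\frac{\varepsilon}{2\sqrt3},\frac{\sqrt3\varepsilon}2]$. For small $c_0$ it follows that
$$L\varepsilon\gamma\le\rho\le10L\varepsilon\gamma,\qquad\tfrac12L\varepsilon^2\gamma\le|\varphi|\le3L\varepsilon^2\gamma.$$
In particular, $0<\rho\le4c_0\varepsilon^2$ and $\varepsilon\rho/20\le|\varphi|\le c_0$.

Suppose that (5) fails. Then $|1-\lambda|\le\sinh\rho$, that is,
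$$4e^{-\rho}\sin^2(\varphi/2)\le\sinh^2\rho-(1-e^{-\rho})^2=\rho^3+O(\rho^4).$$
For small $c_0$ this gives $\varphi^2\le2\rho^3$. Hence $\varepsilon^2\le800\rho\le3200c_0\varepsilon^2$, which is false for small $c_0$. So (5) holds.

Let $\ell\ne0$ be a complex linear functional with $\ell W^{3L}=\lambda\ell$. The vectors $a_j$ span $\mathbb C^2$, so $\ell(a_j)\ne0$ for some $j$. Take $f=a_j$. With $x^{-1}=0$, PBD reads
$$x^{k+1}=W^{3L}(2x^k-x^{k-1}+h^2f).$$
The sequence $\chi_k=\ell(x^k)/h^2$ satisfies the recursion of Lemma 4.1 with $b=\lambda\ell(f)\ne0$. It does not depend on $h$ and grows exponentially, so PBD blows up. ∎

**Proof of Theorem 4.3 — Blow-up in a funnel.**
Take a system from Theorem 4.2 for the given $L$ and $\varepsilon$. Let $\nu_1,\dots,\nu_6\in\mathbb R^4$ be its unit normals in order, and recall that $f$ is one of them. On $\mathbb R^4\times\mathbb R$, replace equation $j$ by the two consecutive inequalities
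$$\langle\nu_j,x\rangle\le\eta z,\qquad-\langle\nu_j,x\rangle\le\eta z,$$
and use the force $f_\eta=(f,-\eta)$.

For $\eta>0$, the resulting cone contains $(0,1)$ in its interior. Moreover, $\langle f_\eta,\cdot\rangle\le0$ on the cone. Any dissipative motion $y$ starting from rest at the origin thus satisfies
$$\tfrac12\|\dot y(t)\|^2\le\langle f_\eta,y(t)\rangle\le0,$$
so it remains at rest.

Let $y^k$ be the PBD iterates, with $y^{-1}=0$, and put $X_k=(y^k/h^2,\,y^{k-1}/h^2,\,1)\in\mathbb R^{11}$. Treating the last coordinate as a multiplier of the force, we have $X_{k+1}=\Psi_\eta(X_k)$. The map $\Psi_\eta$ is independent of $h$, positively homogeneous, and jointly continuous in $(\eta,X)$.

At $\eta=0$, each pair of corrections equals the corresponding equality correction, because $\varepsilon\le1$ prevents overshooting. Hence $\Psi_0$ is linear, and its orbit from $X_0$ grows exponentially by Theorem 4.2. By homogeneity and compactness of the unit sphere,
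$$\sup_{X\ne0}\frac{\|\Psi_\eta(X)-\Psi_0X\|}{\|X\|}\to0\quad\text{as }\eta\to0.$$

We finish with the standard invariant cone argument. Choose $1<a<a'$ below the growth rate of that orbit, such that $\Psi_0$ has no eigenvalue with modulus in $[a,a']$. The corresponding spectral splitting $X=X^++X^-$ admits norms in which
$$\|\Psi_0X^+\|\ge a'\|X^+\|,\qquad\|\Psi_0X^-\|\le a\|X^-\|.$$
Use the norm $\max(\|X^+\|,\|X^-\|)$ on $\mathbb R^{11}$, and take $\eta$ so small that the supremum above is at most $(a'-a)/2$. Then $\Psi_\eta$ preserves the cone $\{\|X^-\|\le\|X^+\|\}$. Inside this cone it multiplies $\|X^+\|$ by at least $(a+a')/2>1$.

The orbit of $\Psi_0$ grows faster than $a^k$, so $X_0^+\ne0$. It therefore enters the interior of the cone after finitely many steps. By continuity, so does the orbit of $\Psi_\eta$ for small $\eta>0$. That orbit then grows exponentially, and PBD blows up. ∎
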